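# Repeated separatrix crossings and capture under multiplicative colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar Hamiltonian system with a figure-eight separatrix, perturbed by weak dissipation and by multiplicative Kubo–Anderson noise of the same order. For any correlation time, we obtain the probabilities that a trajectory crosses the separatrix after one loop, that it ever crosses it, and that it is captured in a given well. The formulas are proved, with an error bounded by a power of the perturbation, and they allow unequal wells and non-Gaussian jumps of the Hamiltonian. The known error-function formula is the short-correlation limit of the first one. For trajectories arriving from outside, the capture probabilities do not depend on the noise. The results are applied to the Duffing oscillator.

## 1. Introduction

Near a separatrix, a weak random force can decide where a trajectory ends. Its effect is usually measured by a stochastic Melnikov function, which gives necessary conditions for escape [4] and, for Gaussian noise, rigorous results on the splitting of invariant manifolds [5, 6].

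Angilella obtained a crossing probability for additive [2, 3] and then multiplicative [1] piecewise constant noise:

$$P=\tfrac12\operatorname{erfc}\left(\frac{|\Delta H^0|}{\sigma\sqrt2}\right).\tag{1}$$

Here $\Delta H^0$ is the deterministic jump of the Hamiltonian along the separatrix, and $\sigma^2$ is a variance proportional to the correlation time. The derivation is formal and requires a short correlation time. It also covers only one passage. Near a homoclinic loop the trajectory returns to the saddle many times, so it may cross later or cross back.

Repeated passages have been studied in two other settings. For thermal Gaussian noise, Mel'nikov and Meshkov [7, 8] modeled the energy by a random walk and computed escape rates with the Wiener–Hopf method; see also [9, 10]. We borrow this picture, and Mel'nikov's reduction of the double well to a scalar factorization. Without noise, Arnold and Neishtadt [11, 12] describe capture by averaging over initial conditions. Brin and Freidlin [13] recover their capture law using white noise that dominates friction over one loop. In that regime, as for the fast-oscillating noise of Yan [14], the energy converges to a diffusion on a graph and individual loops are not resolved.

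Here noise and friction are comparable over one loop, the correlation time is arbitrary, and the trajectory is followed until capture. Section 2 defines the problem. Section 3 proves the reduction to a random walk and solves it; the main result is Theorem 7. Section 4 treats the Duffing oscillator, and Section 5 discusses the scope of the results.

## 2. General considerations

Let $\mathbf r=(q,p)$ obey

$$\dot{\mathbf r}=J\nabla H(\mathbf r)+\varepsilon\,[\,U(\mathbf r)+F(\mathbf r)\,\xi(t)\,],\qquad J\nabla H=(H_{,p},-H_{,q}).\tag{2}$$

The Hamiltonian is smooth. The field $U$ and the $2\times d$ matrix $F$ are $C^1$. The model of [1] corresponds to $\varepsilon=\Lambda$ and $F=\operatorname{diag}(\varepsilon_1f_1,\varepsilon_2f_2)/\Lambda$.

The stationary noise $\xi(t)\in\mathbb R^d$ is constant between the points of a Poisson process of rate $1/\tau$, called renewals. At each renewal it takes an independent new value. These amplitudes have zero mean, identity covariance and finite moments of all orders. Averages are written $\langle\cdot\rangle$. We make three hypotheses.

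**(H1)** A non-degenerate saddle $O$, with $H(O)=0$, has two homoclinic loops $\Gamma_1,\Gamma_2$ with disjoint interiors, and $H<0$ just inside them.

Let $\mathbf r_j(t)$ be the unperturbed motion on $\Gamma_j$, and set

$$m_j=-\int_{\mathbb R}(\nabla H\cdot U)(\mathbf r_j(t))\,dt,\qquad g_j(t)=(F^{T}\nabla H)(\mathbf r_j(t)).$$

**(H2)** The perturbation is dissipative: $m_1,m_2>0$.

**(H3)** For some $\ell_j>0$, the vector $e^{\ell_jt}g_j(t)$ has a non-zero limit as $t\to+\infty$.

If $H$ and $F$ are analytic, (H3) holds whenever $g_j\not\equiv0$. Indeed, the incoming branch is then analytic in $e^{-\lambda_0t}$, where $\pm\lambda_0$ are the eigenvalues of the saddle.

The Melnikov variable of loop $j$ is

$$X_j=-m_j+\int_{\mathbb R}g_j(t)\cdot\xi(t)\,dt.\tag{3}$$

Since $g_j$ decays exponentially, all its moments are finite. Its mean is $-m_j$ and its variance is

$$\sigma_j^2=\iint g_j(t)\cdot g_j(s)\,e^{-|t-s|/\tau}\,dt\,ds=\int_{\mathbb R}\frac{2\tau\,|\hat g_j(\omega)|^2}{1+\omega^2\tau^2}\,\frac{d\omega}{2\pi}.\tag{4}$$

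Let $\mathcal N$ be the component of $\{|H|<h_*\}$ containing the loops, where $h_*>0$ is small and independent of $\varepsilon$. Draw a segment across $\mathcal N$ transverse to each loop. The *itinerary* of a trajectory is the sequence of segments it crosses before leaving $\mathcal N$. It is *captured in well $j$* if it leaves $\mathcal N$ inside $\Gamma_j$.

We release the system on the outgoing branch of $\Gamma_1$, at distance $\varepsilon^b$ from $O$, with $0<b<1$ fixed. We study three probabilities:

- $P_{\rm first}$, that its second loop is $\Gamma_2$, which is the quantity considered in [1];
- $P_{\rm ever}$, that $\Gamma_2$ appears in its itinerary;
- $P_{12}$, that it is captured in well 2.

Exchanging the loops defines $P_{21}$.

## 3. Calculation of the successive jumps of the Hamiltonian

Constants $c,C$ do not depend on $\varepsilon$. We cut off $H,U,F$ outside a neighborhood of $\overline{\mathcal N}$, and let $L$ be a Lipschitz constant of $J\nabla H$. Set

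$$\rho=\varepsilon^{\nu},\qquad \eta=\rho^{\min\{1/4,\;1/(2\lambda_0\tau)\}},\qquad K=\varepsilon^{-\kappa},$$

where $0<\nu<b$ and $\nu(1+2L/\lambda_0)\le1/4$. The exponent $\kappa>0$ is chosen last. We take it so small that the finitely many inequalities of the form $K^n\le\varepsilon^{-c}$ used below all hold.

Because all moments are finite, the event

$$\mathcal G=\{|\xi(t)|\le K\text{ for }0\le t\le\varepsilon^{-2}\}$$

has probability $1-O(1/K)$. Pathwise estimates are made on $\mathcal G$, and all times used are smaller than $\varepsilon^{-2}$.

### 3.1 Approximations near the separatrix

The Morse lemma gives coordinates near $O$ in which $H=xy$ and

$$\dot x=\lambda(x,y)\,x+O(\varepsilon K),\qquad \dot y=-\lambda(x,y)\,y+O(\varepsilon K),\tag{5}$$

with $\lambda\ge\lambda_*>0$. We arrange that $\Gamma_1$ leaves along $x>0$ and returns along $y<0$. The signs are opposite for $\Gamma_2$. Let $Q_\delta=\{|x|,|y|\le\delta\}$, where $\rho\le\delta\le\delta_0$ and $\delta_0$ is small and fixed.

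**Lemma 1 (passage near the saddle).** *There is $C_0$ such that a trajectory in $Q_\delta$ with $|x|\ge C_0\varepsilon K$ leaves through the side $x=\delta\operatorname{sign}x$ within a time $C|\ln\varepsilon|$. Meanwhile $\int|\nabla H|\,dt\le C\delta$, so $H$ changes by at most $C\varepsilon K\delta$. The constants do not depend on $\delta$.*

*Proof.* For large $C_0$, Eq. (5) gives $d|x|/dt\ge\lambda_*|x|/2$. This bounds the time and gives $\int|x|\,dt\le2\delta/\lambda_*$. Also $d|y|/dt\le-\lambda_*|y|+C\varepsilon K$. Hence there is no exit through $|y|=\delta$, and

$$\int|y|\,dt\le\delta/\lambda_*+C\varepsilon K|\ln\varepsilon|\le C\delta.$$

Finally, $|\nabla H|\le C(|x|+|y|)$. ∎

Under the condition of this lemma, a trajectory arriving along $\Gamma_j$ repeats that loop if $H<0$ and changes loop if $H>0$.

Let $-T_-$ and $T_+$ be the times at which $\mathbf r_j$ leaves and re-enters $Q_\rho$. Then $T_\pm=\lambda_0^{-1}|\ln\rho|+O(1)$. Put $T=T_-+T_+-1$.

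**Lemma 2 (one loop).** *Suppose the trajectory leaves $Q_\rho$ along $\Gamma_j$ at a stopping time $s$, with $|H|\le\varepsilon K^5$. It follows $\Gamma_j$ and returns to $Q_\rho$ at a time in $[s+T,s+T+2]$, with a jump $|\Delta H|\le C\varepsilon K$.*

*There is a variable $X$ with the law of $X_j$, independent of the past at time $s$, such that*

$$|\Delta H/\varepsilon-X|\le\eta$$

*on $\mathcal G$, outside an event of conditional probability $C\eta$. It depends only on the renewals and new amplitudes in $(s,s+T]$ and on independent auxiliary variables.*

*Proof.* Initially the distance to $\mathbf r_j(-T_-)$ is at most $C\varepsilon K^5/\rho$. By Gronwall's inequality, for $-T_-\le t\le T_++1$,

$$|\mathbf r(s+T_-+t)-\mathbf r_j(t)|\le C\varepsilon K^5\rho^{-1-2L/\lambda_0}\le\varepsilon^{1/2}\ll\rho.$$

There is no immediate re-entry, because $|x|$ increases on the outgoing branch. The return therefore occurs at some $t\in[T_+-1,T_++1]$.

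Now integrate $\dot H=\varepsilon\nabla H\cdot(U+F\xi)$ and replace $\mathbf r$ by $\mathbf r_j$. This gives

$$\frac{\Delta H}{\varepsilon}=-m_j+\int_{-T_-}^{T_+-1}g_j(t)\cdot\xi(s+T_-+t)\,dt+O(K\rho),$$

and in particular $|\Delta H|\le C\varepsilon K$.

Let $\tilde\xi$ have the same renewals and new amplitudes as $\xi$ in $(s,s+T]$. Draw all its other renewals and amplitudes afresh. By the strong Markov property, $\tilde\xi(s+T_-+\cdot)$ is a stationary Kubo–Anderson process independent of the past. Define $X$ by (3) with this process.

The two noises agree for $-T_-/2\le t\le T_+-1$, unless no renewal occurs in the first $T_-/2$ units of time. That exception has probability $e^{-T_-/(2\tau)}\le C\eta$.

Outside this window, $\int|g_j|\le C\rho^{1/2}$. There $\xi$ contributes $O(K\rho^{1/2})$. By Markov's inequality, $\tilde\xi$ contributes at most $\rho^{1/4}/2$, except with probability $C\rho^{1/4}$. Adding these errors proves the claim. ∎

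### 3.2 Regularity of the law of the jump

Lemma 1 does not apply to returns with very small energy. The next estimate will show that they are rare, even for discrete amplitudes.

**Lemma 3.** *There is $\theta>0$ such that $\Pr(|X_j-h|\le z)\le Cz^\theta$ for all $h\in\mathbb R$ and $0<z<1$.*

*Proof.* Drop the index $j$. By (H3) and the non-degenerate covariance, there are a time $t_0$, a constant $c_0>0$ and a bounded set $\mathcal V$ with two properties:

- the difference of two independent amplitudes lies in $\mathcal V$ with positive probability;
- $|v\cdot g(t)|\ge c_0e^{-\ell t}$ for $v\in\mathcal V$ and $t\ge t_0$.

Let $t_1<t_2<\cdots$ be the renewals after $t_0$, and let $\xi_k$ be the value on $[t_k,t_{k+1})$. Let $k$ be the first odd index for which $v=\xi_{k-1}-\xi_k\in\mathcal V$. This index has a geometric tail and is independent of the renewal times. Hence $\Pr(t_{k+1}>t_0+D)\le Ce^{-cD}$ for $D>0$.

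Condition on all amplitudes and on all renewal times except $t_k$. Then $t_k$ is uniform on $(t_{k-1},t_{k+1})$, and $\partial X/\partial t_k=v\cdot g(t_k)$ has constant sign. If $t_{k+1}\le t_0+D$, the conditional probability that $|X-h|\le z$ is at most

$$\frac{Cze^{\ell D}}{t_{k+1}-t_{k-1}}.$$

The reciprocal of the denominator has mean $1/\tau$. The total probability is thus at most $Ce^{-cD}+Cze^{\ell D}$. Take $D=|\ln z|/(c+\ell)$. ∎

### 3.3 Drift away from the separatrix

Capture takes of order $1/\varepsilon$ loops, too many to handle by adding the errors of Lemma 2. We use a corrector of perturbed-test-function type [15] instead. Let $m=\min(m_1,m_2)$.

**Lemma 4.** *Fix $h_*$ small enough. There is $v=c/|\ln\varepsilon|$ with the following property. Starting from any stopping time $s$, and outside an event of probability $O(1/K)$,*

$$H(\mathbf r(t))\le H(\mathbf r(s))+\tfrac12\varepsilon K^2-\tfrac12\varepsilon v\,(t-s)\tag{6}$$

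*as long as $\varepsilon K^2\le|H|\le h_*$ and $t\le\varepsilon^{-2}$.*

*Proof.* **Dissipation.** Take a fixed box $Q_\delta$. In it, $|x|\ge|H|/\delta\ge C_0\varepsilon K$, so Lemma 1 applies. Each stay lasts at most $C|\ln\varepsilon|$ and contributes at most $C\delta$ to $\int\nabla H\cdot U\,dt$.

Each excursion outside the box lasts a bounded time and follows some $\Gamma_j$. By continuous dependence, it contributes at most $-m_j+C\delta+C_\delta(h_*+\varepsilon K)$.

Choose $\delta$, and then $h_*$, so that each complete cycle contributes at most $-m/2$. Counting cycles gives

$$\int_s^t\nabla H\cdot U\,dt'\le C-v(t-s).\tag{7}$$

**Noise.** Let $g=F^T\nabla H$, let $\Phi_t$ be the unperturbed flow, and put $T_0=|\ln\varepsilon|/(4L)$. Define

$$\chi(\mathbf r)=\int_0^{T_0}e^{-t/\tau}g(\Phi_t\mathbf r)\,dt.$$

Then $|\chi|\le C$ and $|D\chi|\le C\varepsilon^{-1/4}$. Integration by parts gives

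$$D\chi\,J\nabla H-\chi/\tau=-g+O(e^{-T_0/\tau}).$$

The process $Z(t)=\xi(t)+\tau^{-1}\int_0^t\xi\,dt'$ is a martingale. The product rule for $\chi(\mathbf r)\cdot\xi$ therefore yields

$$\int_s^tg\cdot\xi\,dt'=-[\chi\cdot\xi]_s^t+\mathcal M(t)+O\big(Ke^{-T_0/\tau}+K^2\varepsilon^{3/4}\big)(t-s),\tag{8}$$

where $\mathcal M(t)=\int_s^t\chi\cdot dZ$. The first term is $O(K)$ and the last is $o(v)(t-s)$.

The quadratic variation of $Z$ grows at mean rate $(d+|\xi|^2)/\tau$. Given the past at $s$, with $|\xi(s)|\le K$, we thus have $\langle\mathcal M(t)^2\rangle\le C(K^2+t-s)$. Apply Doob's inequality up to the times $s+2^kK^2/v$, $k\ge0$, and sum over $k$:

$$\Pr\Big(\exists\,t:\ \mathcal M(t)>\tfrac14K^2+\tfrac14v(t-s)\Big)\le\sum_{k\ge0}\frac{C\,2^{-k}}{vK^2}=O(1/K).$$

Together with (7) and (8), this proves (6). ∎

### 3.4 Reduction to a random walk

Define a Markov chain $(h_n,j_n)$, where $h_n$ stands for $H/\varepsilon$ and $j_n$ for the loop just completed:

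$$j_{n+1}=\begin{cases}j_n,&h_n\le0,\\3-j_n,&h_n>0,\end{cases}\qquad h_{n+1}=h_n+X^{(n+1)}.\tag{9}$$

Given the past, $X^{(n+1)}$ has the law of $X_{j_{n+1}}$. The process $h_n-h_0+\sum_{k=1}^nm_{j_k}$ is a martingale with bounded conditional variances. Hence $h_n\to-\infty$ almost surely, and $j_n$ is eventually a constant $j_\infty$.

**Proposition 5.** *Suppose the trajectory leaves $Q_\rho$ along $\Gamma_{j_1}$ at a stopping time, with $H/\varepsilon=h_0+O(\eta)$ and $|h_0|\le2K^2$. It can be coupled with (9) so that, with probability $1-O(1/K)$, it follows the itinerary $j_1,j_2,\dots$ until it is captured in well $j_\infty$.*

*Proof.* Let $N=\lceil K^3\rceil$. We build the first $N$ increments successively with Lemma 2. If the construction fails, or if $|\xi|$ exceeds $K$, the remaining increments are drawn afresh. Each increment uses only noise preceding the next return, so the resulting chain has exactly the law (9).

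Suppose the itineraries agree through loop $n\le N$. By Lemmas 1 and 2, $|H|\le C\varepsilon K^4$, and $H/\varepsilon$ differs from $h_n$ by at most $C_1N\eta$.

If $|h_n|>2C_1N\eta$, then $H$ has the sign of $h_n$ at the return, and $|x|=|H|/\rho\ge C_0\varepsilon K$. By Lemma 1, the next loop is $j_{n+1}$. Lemmas 2 and 3 bound the total probability of failure by

$$CN\eta+CN(N\eta)^\theta+\Pr(\mathcal G^c)=O(1/K).$$

The Hájek–Rényi inequality for the martingale above gives

$$\Pr(h_n>-3K^2\text{ for some }n\ge N)\le C/N.$$

Outside this event $j_N=j_\infty$, and the trajectory lies inside that loop with $H\le-2\varepsilon K^2$. By Lemma 4, with probability $1-O(1/K)$ it stays below $-\varepsilon K^2$ and reaches $-h_*$ within a time $O(|\ln\varepsilon|/\varepsilon)$. ∎

### 3.5 Solution of the random walk

Let $X_3=X_1+X_2$ with independent summands, and let $m_3=m_1+m_2$. For $j=1,2,3$, let $S_n^{(j)}$ be a sum of $n$ independent copies of $X_j$. Write $M_j=\max_{n\ge0}S_n^{(j)}$, and let $-\zeta_j$ be the first negative value of this walk.

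The steps have no atoms, by Lemma 3. We use the following classical facts [16, Chs. XI, XII, XVIII].

**(a)** The probability that the walk never becomes positive is

$$A_j=\exp\Big(-\sum_{n\ge1}\frac1n\Pr(S_n^{(j)}>0)\Big)>0.\tag{10}$$

Moreover, $\langle\zeta_j\rangle=m_j/A_j$ and $\langle M_j\rangle<\infty$.

**(b)** Define $E_jf(h)=\langle f(h+X_j)\rangle$ and $D_jf(h)=\langle f(h-\zeta_j)\rangle$. Let $B_j$ be the corresponding operator for the first positive value of the walk, whose law has total mass $1-A_j$. Then

$$I-E_j=(I-B_j)(I-D_j),\qquad (I-B_j)^{-1}f(h)=A_j^{-1}\langle f(h+M_j)\rangle.\tag{11}$$

**(c)** Let $u(h)=\sum_{n\ge0}\Pr(\zeta_3^{(1)}+\dots+\zeta_3^{(n)}<h)$, with independent copies of $\zeta_3$. This renewal function vanishes for $h\le0$ and satisfies $(I-D_3)u=\mathbf 1_{h>0}$. For $z\ge0$, the increment $u(h)-u(h-z)$ is at most $C(1+z)$ and tends to $z/\langle\zeta_3\rangle$ as $h\to+\infty$ (Blackwell's theorem).

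The laws of $M_j$ and $\zeta_j$ are given by Spitzer's series. Dropping $j$, for $s>0$,

$$\ln\langle e^{-sM}\rangle=\sum_{n\ge1}\frac{\langle e^{-s\max(S_n,0)}\rangle-1}{n},\qquad \ln\big(1-\langle e^{-s\zeta}\rangle\big)=-\sum_{n\ge1}\frac{\langle e^{sS_n}\mathbf 1_{S_n<0}\rangle}{n}.$$

**Proposition 6.** *Started from $(h,1)$, the chain (9) ends in well 2 with probability*

$$V_1(h)=\frac{A_2}{A_3}\,\big\langle u(h+M_1)-u(h+M_1-\zeta_2)\big\rangle,\tag{12}$$

*where $M_1$ and $\zeta_2$ are independent. Exchanging 1 and 2 gives the probability $V_2(h)$ of ending in well 1 from $(h,2)$. Furthermore,*

$$V_1(0)+V_2(0)=1-\frac{A_1A_2}{A_3},\qquad V_1(+\infty)=1-V_2(+\infty)=\frac{m_2}{m_1+m_2}.\tag{13}$$

*Proof.* All the operators above are convolutions with finite first moments. They therefore commute on functions of linear growth. Put $\Theta=A_1A_2/A_3$. By (11), the functions defined by (12) are

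$$V_1=\Theta(I-B_1)^{-1}(I-D_2)u,\qquad V_2=\Theta(I-B_2)^{-1}(I-D_1)u.$$

By (c) and dominated convergence, they are bounded and vanish at $-\infty$. By (a) and (c),

$$V_1(+\infty)=\frac{A_2\langle\zeta_2\rangle}{A_3\langle\zeta_3\rangle}=\frac{m_2}{m_3},$$

and similarly $V_2(+\infty)=m_1/m_3$.

Let $w=\Theta(I-D_1)(I-D_2)u$. It vanishes for $h\le0$, and (11) gives

$$(I-E_1)V_1=(I-E_2)V_2=w.\tag{14}$$

Since $E_3=E_1E_2$, we have $(I-E_1)+(I-E_2)-(I-E_1)(I-E_2)=I-E_3$. Consequently

$$\begin{aligned}V_1+V_2-w&=\Theta(I-B_1)^{-1}(I-B_2)^{-1}(I-E_3)u\\&=\Theta(I-B_1)^{-1}(I-B_2)^{-1}(I-B_3)\mathbf 1_{h>0}.\end{aligned}$$

The operator following $\Theta$ in the last line integrates shifts against a signed measure on $[0,\infty)$. This measure has total mass $1/\Theta$ and an atom of mass 1 at zero. Hence

$$V_1+V_2-w=\begin{cases}1,&h>0,\\1-\Theta,&h=0.\end{cases}\tag{15}$$

The second line is the first identity in (13).

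Now set $\Psi(h,1)=V_1(h)$ and $\Psi(h,2)=1-V_2(h)$. For $h\le0$, Eq. (14) gives $V_j=E_jV_j$. For $h>0$, Eqs. (14) and (15) give $V_1=1-E_2V_2$ and $1-V_2=E_1V_1$.

These relations say that $\Psi(h_n,j_n)$ is a martingale. It is bounded, and it converges to the indicator of $\{j_\infty=2\}$ because $h_n\to-\infty$. Taking expectations identifies $V_1$ and $V_2$ as the stated probabilities. ∎

### 3.6 Probabilities of noise-induced crossing and capture

Write $p_n=\Pr(S_n^{(1)}>0)$.

**Theorem 7.** *Assume (H1)–(H3) and fix any $\tau>0$.*

*(i) For the release described in Section 2, there is $\kappa>0$ such that, with errors $O(\varepsilon^\kappa)$,*

$$P_{\rm first}=p_1,\qquad P_{\rm ever}=1-\exp\Big(-\sum_{n\ge1}\frac{p_n}{n}\Big),\tag{16}$$

$$P_{12}=\frac{A_2}{A_3}\big\langle u(M_1)-u(M_1-\zeta_2)\big\rangle,\qquad P_{12}+P_{21}=1-\frac{A_1A_2}{A_3}.\tag{17}$$

*If $X_1$ and $X_2$ have the same law, then with the same error*

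$$P_{12}=\frac12\Big[1-\exp\Big(-2\sum_{n\text{ odd}}\frac{p_n}{n}\Big)\Big].\tag{18}$$

*(ii) For every fixed initial point of $\mathcal N$ with $H>0$, the probability of capture in well $j$ tends to $m_j/(m_1+m_2)$ as $\varepsilon\to0$. This limit does not depend on $F$, on $\tau$ or on the amplitude law.*

*Proof.* (i) Initially $x$ is of order $\varepsilon^b$, so $C_0\varepsilon K\le x<\rho$. By Lemma 1, the trajectory leaves $Q_\rho$ along $\Gamma_1$ with $H/\varepsilon=O(K\rho)=O(\eta)$. Proposition 5 applies with $(h_0,j_0)=(0,1)$.

Until it first changes loop, the chain is the walk $S_n^{(1)}$. This and (10) give (16). Proposition 6 gives (17).

For equal laws, $V_1=V_2$, and $S_n^{(3)}$ has the law of $S_{2n}^{(1)}$. The even terms then cancel in $A_1^2/A_3$, which gives (18).

(ii) By Lemma 4, with probability $1-O(1/K)$ the energy reaches $\varepsilon K^2$ before the trajectory leaves $\mathcal N$. Apply Lemma 1 with the fixed box of Lemma 4. Within two further cycles the trajectory crosses $|x|=\rho$ outwards, while $H$ changes by $O(\varepsilon K)$.

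Proposition 5 therefore applies with $h_0=K^2+O(K)$, which tends to $+\infty$. The second identity in (13) concludes the proof. ∎

Lemmas 1–3 involve one saddle connection at a time. They remain valid for a heteroclinic arc satisfying (H3), with each of $T_\pm$ determined by its own saddle and the exponents adjusted accordingly. The probability of leaving the second saddle on the side of higher energy is thus $\Pr(X>0)+O(\varepsilon^\kappa)$, with $X$ given by (3).

### 3.7 Short correlation times

We now compare the limiting probabilities with (1). Drop the index 1, and set $a=m_1/\sigma$ with $\sigma$ given by (4).

**Proposition 8.** *With an absolute constant $C$,*

$$\Big|p_n-\tfrac12\operatorname{erfc}\big(a\sqrt{n/2}\big)\Big|\le\frac{C\,\mathcal E}{\sqrt n},\qquad \mathcal E=\frac{\langle|\xi|^3\rangle\,\tau^2\|g\|_3^3}{\sigma^3}+\frac{\tau^{3/2}\|g\|_4^2}{\sigma^2}.$$

*Proof.* Condition on the renewal times of the $n$ copies of the noise. Then $S_n+nm_1=\sum_k\xi_k\cdot\Delta_k$ is a sum of independent terms, where $\Delta_k$ is the integral of $g$ between consecutive renewals. Let $Y=\sum|\Delta_k|^2$ and $Y'=\sum|\Delta_k|^3$.

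Several instants lie in the same renewal interval with probability $e^{-D/\tau}$, where $D$ is their range. Absences of renewals in disjoint intervals are independent events. For overlapping intervals, their covariance lies between 0 and $e^{-D/\tau}$, where $D$ is the length of the union. Using the arithmetic–geometric mean inequality, we obtain

$$\langle Y\rangle=n\sigma^2,\qquad \operatorname{Var}Y\le24\,n\tau^3\|g\|_4^4,\qquad \langle Y'\rangle\le6\,n\tau^2\|g\|_3^3.$$

On $\{Y\ge n\sigma^2/2\}$, the Berry–Esseen inequality gives a conditional error at most $C\langle|\xi|^3\rangle Y'/(n\sigma^2)^{3/2}$. Replacing the Gaussian variance $Y$ by $n\sigma^2$ costs at most $C|Y/(n\sigma^2)-1|$. The complementary event has probability at most $2\langle|Y/(n\sigma^2)-1|\rangle$. Averaging proves the bound. ∎

As $\tau\to0$, Eq. (4) gives $\sigma^2=2\tau\|g\|_2^2\,(1+O(\tau^2))$. After multiplication by $\varepsilon^2$, the leading term is the variance used in [1]. It follows that $\mathcal E=O(\sqrt\tau)$.

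Since $\sum n^{-3/2}$ converges, the limits in (16) and (18) become

$$\begin{aligned}P_{\rm first}&=\tfrac12\operatorname{erfc}(a/\sqrt2)+O(\sqrt\tau),\\P_{\rm ever}&=1-\exp\Big(-\sum_{n\ge1}\frac{\operatorname{erfc}(a\sqrt{n/2})}{2n}\Big)+O(\sqrt\tau),\\P_{12}&=\frac12\Big[1-\exp\Big(-\sum_{n\text{ odd}}\frac{\operatorname{erfc}(a\sqrt{n/2})}{n}\Big)\Big]+O(\sqrt\tau).\end{aligned}\tag{19}$$

These errors are uniform in the friction and the noise strength, because $\mathcal E$ does not involve $m_1$ and is unchanged when $g$ is multiplied by a constant. The first line proves (1), with an error estimate.

## 4. Application to the Duffing oscillator

### 4.1 Linear noise amplitude

The oscillator studied in [1] is

$$\ddot q=\alpha q-\beta q^3-\Lambda\dot q+\varepsilon_2\,q\,\xi(t),\qquad\alpha,\beta>0.$$

Take $\varepsilon=\Lambda$ and fix the ratio $R=\varepsilon_2/\Lambda$. On the loops, $q=\pm q_m\operatorname{sech}(\sqrt\alpha\,t)$ with $q_m^2=2\alpha/\beta$. Thus

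$$m_1=m_2=\frac{4\alpha^{3/2}}{3\beta},\qquad g_1=g_2=\frac R2\frac{d(q^2)}{dt}.$$

Hypotheses (H1)–(H3) hold, so (16) and (18) apply at every $\tau$. The Fourier transform of $\operatorname{sech}^2t$ is $\pi\omega/\sinh(\pi\omega/2)$, and (4) yields

$$a^2=\frac{16\sqrt\alpha}{9\pi\tau R^2\,\mathcal I(\sqrt\alpha\,\tau)},\qquad \mathcal I(z)=\int_{\mathbb R}\frac{\omega^4\,d\omega}{\sinh^2(\pi\omega/2)\,(1+z^2\omega^2)}.$$

Since $\mathcal I(0)=32/(15\pi)$, we have $a/\sqrt2\sim\sqrt{15}\,\alpha^{1/4}/(6R\sqrt\tau)$ as $\tau\to0$. This is the argument of the error function in [1]. The new formulas depart from (1) in two regimes.

**Strong noise.** For Gaussian steps, $A_1=\sqrt2\,a+O(a^2)$ as $a\to0$ [17]. The same formula with $\sqrt2\,a$ in place of $a$ gives $A_3$. The leading expressions in (19) therefore behave as

$$P_{\rm first}\simeq\frac12-\frac a{\sqrt{2\pi}},\qquad P_{\rm ever}\simeq1-\sqrt2\,a,\qquad P_{12}\simeq\frac12-\frac a2.$$

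Crossing becomes almost certain, although (1) never exceeds $1/2$.

**Long correlation times.** We have $\mathcal I(z)\le8/(3\pi z^2)$, and Chebyshev's inequality gives $p_n\le1/(na^2)$. For any admissible amplitude law, it follows that

$$\lim_{\varepsilon\to0}P_{\rm ever}\le\sum_{n\ge1}\frac{p_n}n\le\frac{\pi^2R^2}{4\alpha^{3/2}\tau}.$$

Crossing is thus suppressed as $\tau\to\infty$, whereas extrapolating the formula of [1] would give $1/2$.

### 4.2 Non-linear noise amplitude

Replace $q\,\xi$ by $|q|^\gamma\xi$, with $\gamma>1$. Then (H3) holds with $\ell_j=(\gamma+1)\sqrt\alpha$. Also $g_2(t)=g_1(-t)$, and the noise is reversible in law, so (18) still applies. The Fourier transform of $\operatorname{sech}^{\gamma+1}t$ gives, for every $\tau$,

$$\sigma^2=\frac{\tau\sqrt\alpha}{\pi}\left(\frac{2^\gamma R\,q_m^{\gamma+1}}{\Gamma(\gamma+2)}\right)^2\int_{\mathbb R}\frac{\omega^2\,\big|\Gamma\big(\tfrac{\gamma+1+i\omega}2\big)\big|^4}{1+\alpha\tau^2\omega^2}\,d\omega.$$

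An amplitude such as $qe^q$ makes the noise stronger on one loop than on the other. Capture after release near the saddle is then given by (17). A trajectory arriving from outside is nevertheless captured in each well with limiting probability $1/2$, by Theorem 7(ii).

## 5. Discussion and conclusion

Theorem 7 extends the one-passage formula of [1] to every correlation time and to the whole motion until capture. Two independent jump laws, defined by (3), determine all the probabilities. The combination $A_1A_2/A_3$ in (17) is the counterpart of Mel'nikov's double-well depopulation factor [8], here without Gaussian jumps or detailed balance. Part (ii) shows that the Arnold–Neishtadt capture law holds for each fixed initial point outside the loops in $\mathcal N$, with colored multiplicative noise comparable to friction.

The results have three limitations:

- The correlation time and the noise-to-friction ratio are fixed as $\varepsilon\to0$. Equation (19) takes $\tau\to0$ afterwards.
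- The exponent $\kappa$ is not optimized, and the errors are absolute. They do not describe exponentially rare crossings.
- For heteroclinic connections, only a single passage has been treated.
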